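# A short proof of Zito's bundle theorem for 2-C\*-categories with non-simple units

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zito proved that the 2-arrows of a 2-C\*-category with conjugates are the continuous sections of Hilbert and C\*-bundles with finite-dimensional fibres, and that the categorical operations act fibrewise. We give a short, elementary proof. Frobenius reciprocity compares a local C\*-seminorm with the Hilbert seminorm, uniformly in the base point. Taking powers gives continuity, and Cauchy–Schwarz bounds the dimension. We also remove Zito's balanced decomposition assumption and show that it can fail.

## 1. Introduction

### Known results

In a 2-C\*-category with conjugates and simple units, the spaces of 2-arrows are finite-dimensional (Longo and Roberts [LR]). Zito [Z] found the generalisation to arbitrary units. His main result is spread over [Z, §2], and we collect it as Theorem A. We do not treat the later sections of [Z], on standard solutions, Hopf algebras and Q-systems.

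I know of no other complete proof of Theorem A, but parts of it follow from later work.

- Vasselli [V] constructs the fibres of any $C_0(X)$-category and deduces upper semicontinuity of the norm from the theory of $C_0(X)$-algebras. He proves continuity for symmetric tensor categories with conjugates, using special objects.
- A unital $C(X)$-algebra with a fibrewise faithful expectation onto $C(X)$ is continuous; see Eckhardt and Raum [ER, Prop. 2.14].
- Blanchard and Gogić [BG] show that an expectation of finite index onto $C(X)$ forces continuity and bounded fibre dimension.

The shortest route I can assemble from these results needs the structure theory of $C(X)$-algebras, a Pimsner–Popa operator inequality, a continuity criterion and a finiteness criterion. It leaves the tensor product still to be treated.

### What is new

**A simpler proof.** The proof in §3 uses none of those tools and no lemma of [Z]. Beyond the first facts about C\*-algebras, it needs only Urysohn's lemma, partitions of unity and Cauchy–Schwarz.

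| Task | In [Z] | Here |
|---|---|---|
| Comparing norms | Pimsner–Popa inequality | Take seminorms in Frobenius reciprocity |
| Fibrewise composition | Adjoint of right multiplication, via iterated conjugation | Submultiplicativity |
| Continuity of the C\*-norm | GNS and quotient norms, identified using approximate units and limits of pure states; two semicontinuity arguments | One explicit uniform limit |
| Finite dimension | Counting positive elements of $\operatorname{End}(\rho)$, then a separate argument for $\operatorname{Hom}(\rho,\sigma)$ | Cauchy–Schwarz, for all $\rho,\sigma$ at once |

**Two strengthenings.** The right side of (4) below is Zito's bound for the number of orthogonal nonzero projections in a fibre. We show that it bounds the dimension of the fibre. Also, Zito describes tensor products only under an extra hypothesis [Z, Assumption 2.14] and asks whether it can fail. Theorem B removes the hypothesis, and §4 ends with an example where it fails.

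**Borrowed ideas.** The infimum in Step 1 is the usual formula for the fibre norm of a $C(X)$-algebra; see [Bl]. Step 2 is a stripped-down form of the multiplicity bound of Bichon, De Rijdt and Vaes [BDV] and of Pinzari and Roberts [PR, Cor. 3.8]. Step 3 uses the classical recovery of a norm from moments. All three are proved here in full.

## 2. Setting and statement

Let $\mathcal C$ be a strict 2-C\*-category with conjugates, sub-1-arrows and direct sums. We write $ST$ for vertical composition and $S\otimes T$ for horizontal composition. The composite of 1-arrows $\rho:A\to B$ and $\rho':B\to C$ is $\rho'\rho$. The product $\otimes$ is bilinear and commutes with $*$. It satisfies $\|S\otimes T\|\le\|S\|\|T\|$, because $*$-homomorphisms are contractive.

For each object $A$, write $\operatorname{End}(\iota_A)=C(\Omega_A)$ with $\Omega_A$ compact Hausdorff. The interchange law gives
$$f\otimes\xi=\xi f=\xi\otimes f\qquad(f\in C(\Omega_A),\ \xi\in\operatorname{Hom}(\iota_A,\lambda)).\tag{1}$$

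A conjugate of $\rho:A\to B$ is a 1-arrow $\bar\rho:B\to A$ with 2-arrows $R=R_\rho:\iota_A\to\bar\rho\rho$ and $\bar R=\bar R_\rho:\iota_B\to\rho\bar\rho$ satisfying
$$(\bar R^*\otimes1_\rho)(1_\rho\otimes R)=1_\rho,\qquad (R^*\otimes1_{\bar\rho})(1_{\bar\rho}\otimes\bar R)=1_{\bar\rho}.\tag{2}$$
For $\bar\rho$ we use the solution $(\bar R,R)$. We need three standard formal consequences of (1), (2) and the interchange law [LR, §2]. They involve no analysis.

**Frobenius reciprocity.** For $T\in\operatorname{Hom}(\rho,\sigma)$,
$$\widehat T:=(1_{\bar\rho}\otimes T)R\in\operatorname{Hom}(\iota_A,\bar\rho\sigma)\quad\text{satisfies}\quad T=(\bar R^*\otimes1_\sigma)(1_\rho\otimes\widehat T).\tag{3}$$

**Product solutions.** The 1-arrow $\rho'\rho$ has the conjugate $\bar\rho\bar\rho'$, with
$$R_{\rho'\rho}=(1\otimes R_{\rho'}\otimes1)R_\rho,\qquad \bar R_{\rho'\rho}=(1\otimes\bar R_\rho\otimes1)\bar R_{\rho'}.$$

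**Conjugation of 2-arrows.** For $T\in\operatorname{Hom}(\rho,\sigma)$ put
$$T^\bullet=(1_{\bar\sigma}\otimes\bar R_\rho^*)(1_{\bar\sigma}\otimes T^*\otimes1_{\bar\rho})(R_\sigma\otimes1_{\bar\rho})\in\operatorname{Hom}(\bar\rho,\bar\sigma).$$
This map is antilinear and preserves composition and identities. It satisfies $T^{\bullet\bullet}=T$ and $(g\otimes T\otimes f)^\bullet=f^*\otimes T^\bullet\otimes g^*$ for $f\in C(\Omega_A)$ and $g\in C(\Omega_B)$.

### Fibres and bundles

For $S,T\in\operatorname{Hom}(\rho,\sigma)$ and $x\in\Omega_A$, set
$$\langle S,T\rangle=\widehat S^{\,*}\widehat T=R^*(1_{\bar\rho}\otimes S^*T)R\in C(\Omega_A),\qquad |T|_x=\langle T,T\rangle(x)^{1/2}.$$
The *fibre* $\operatorname{Hom}(\rho,\sigma)_x$ is the quotient of $\operatorname{Hom}(\rho,\sigma)$ by the null space of $|\cdot|_x$. The class of $T$ is $T_x$. The *support* of $\rho$ is
$$\Omega(\rho)=\{x:(1_\rho)_x\ne0\}=\{x:(R^*R)(x)\neq0\}.$$
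The 1-arrow $\rho$ is *(centrally) balanced* if $C(\Omega_B)\otimes1_\rho=1_\rho\otimes C(\Omega_A)$. This property passes to composites and sub-1-arrows.

A *Banach bundle* ([DD], [Z, Def. 2.1]) is a family of Banach spaces $E_x$ with a linear space $\Gamma\subset\prod_xE_x$ of *continuous sections*, such that:

1. the values of $\Gamma$ are dense in each $E_x$;
2. $x\mapsto\|s(x)\|$ is continuous for every $s\in\Gamma$;
3. a section belongs to $\Gamma$ if, for every $\varepsilon>0$, each point has a neighbourhood on which the section is within $\varepsilon$ of some element of $\Gamma$.

**Theorem A (Zito, with a sharper bound).** *Let $\rho,\sigma:A\to B$.*

**(a)** *The fibres $\operatorname{Hom}(\rho,\sigma)_x$ are independent of the choice of conjugate, and their dimensions are finite and uniformly bounded. With the norms $|\cdot|_x$ they form a Hilbert bundle over $\Omega_A$. The map $T\mapsto(T_x)_x$ is a bijection onto its continuous sections. Moreover,*
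$$\dim\operatorname{End}(\rho)_x\le(R^*R)(x)\,\|\bar R^*\bar R\otimes1_\rho\|_x,\tag{4}$$
*where $\|\cdot\|_x$ is the norm in (b).*

**(b)** *Vertical composition and $*$ descend to the fibres at $x$, which form a C\*-category for norms $\|\cdot\|_x$. These norms also define a Banach bundle with the same continuous sections, and $\|T\|=\sup_x\|T\|_x$. In particular, $\operatorname{End}(\rho)$ is the section algebra of a continuous bundle of finite-dimensional C\*-algebras. The support $\Omega(\rho)$ is open and closed.*

**(c)** *Let $\rho$ be balanced. Then so is $\bar\rho$, and there is a homeomorphism $\theta_\rho:\Omega(\rho)\to\Omega(\bar\rho)$ determined by*
$$(g\otimes1_\rho)_x=g(\theta_\rho(x))\,(1_\rho)_x\qquad(g\in C(\Omega_B)).$$
*We have $\theta_{\bar\rho}=\theta_\rho^{-1}$, and $\theta_{\rho'\rho}=\theta_{\rho'}\theta_\rho$ as partial maps when $\rho'$ is balanced. For $x\in\Omega(\rho)$ and $y=\theta_\rho(x)$:*

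- *if $\sigma$ is balanced and $\operatorname{Hom}(\rho,\sigma)_x\neq0$, then $\theta_\sigma(x)=y$;*
- *for $T\in\operatorname{Hom}(\rho,\sigma)$, the product $S_y\otimes T_x:=(S\otimes T)_x$ is well defined and vanishes only if a factor does;*
- *$R_x$ and $\bar R_y$ satisfy the conjugate equations;*
- *$\bullet$ induces an antilinear bijection $\operatorname{Hom}(\rho,\sigma)_x\to\operatorname{Hom}(\bar\rho,\bar\sigma)_y$.*

**(d)** *These operations define a 2-C\*-category with conjugates and simple units. Its objects are the points of the spaces $\Omega_A$, its 1-arrows $x\to y$ are the balanced $\rho$ with $\theta_\rho(x)=y$, and its spaces of 2-arrows are the fibres.*

**(e)** *Suppose $\mathcal C$ is a tensor C\*-category with $f\otimes1_\rho=1_\rho\otimes f$ for all $f$ and $\rho$. Then the fibres at each $x$ form a tensor C\*-category with simple unit, conjugates and direct sums. The map $T\mapsto T_x$ preserves composition, $\otimes$, $*$ and conjugation.*

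Parts (a) and (b) cover Propositions 2.2, 2.3, 2.7 and 2.10 of [Z] and their corollaries. Part (c) covers Propositions 2.15 and 2.22 and the accompanying results. Zito's category $\mathcal C^{x,A}$ is obtained from (d) by restricting to the orbit of $x$ and completing under projections. Part (e) is his Proposition 2.32.

## 3. Proof of Theorem A

### Step 1. A local C\*-seminorm

Let $F_x=\{f\in C(\Omega_A):0\le f\le1,\ f(x)=1\}$. For any 2-arrow $T$ between 1-arrows with source $A$, define
$$\|T\|_x=\inf_{f\in F_x}\|T\otimes f\|\le\|T\|.$$
The set $F_x$ is closed under products, and $f\mapsto f^2$ is a bijection of it. For $f,f'\in F_x$ we have
$$\|(S+T)\otimes ff'\|\le\|S\otimes f\|+\|T\otimes f'\|,$$
$$(ST)\otimes ff'=(S\otimes f)(T\otimes f'),\qquad\|(T^*T)\otimes f^2\|=\|T\otimes f\|^2.$$
Taking infima shows that $\|\cdot\|_x$ is a $*$-invariant seminorm with
$$\|ST\|_x\le\|S\|_x\|T\|_x,\qquad\|T^*T\|_x=\|T\|_x^2,\qquad\|S\otimes T\|_x\le\|S\|\,\|T\|_x.\tag{5}$$

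For $h\in C(\Omega_A)$, Urysohn's lemma gives $\|h\|_x=|h(x)|$. Hence
$$\|\xi\|_x^2=(\xi^*\xi)(x)\qquad(\xi\in\operatorname{Hom}(\iota_A,\lambda)),\tag{6}$$
and in particular $|T|_x=\|\widehat T\|_x$. Applying (5) to the two formulas in (3) gives the key estimate:
$$|T|_x\le\|R\|_x\,\|T\|_x,\qquad\|T\|_x\le\|\bar R\otimes1_\sigma\|_x\,|T|_x.\tag{7}$$
Both constants are at most $c:=\max(1,\|R\|,\|\bar R\|)$, which does not depend on $x$.

So the two seminorms have the same null space. The fibres are therefore independent of the conjugate. By (5), composition and $*$ descend to them, and $\|\cdot\|_x$ becomes a C\*-norm. Positivity is inherited, since $T^*T=X^*X$ for some $X\in\operatorname{End}(\rho)$. Finally, $\|T\otimes(h-h(x))\|_x=0$ by (5), so
$$(T\otimes h)_x=h(x)\,T_x.\tag{8}$$

### Step 2. Finite dimension

For 2-arrows out of $\iota_A$, write $(\xi|\xi')=(\xi^*\xi')(x)$. This form is positive semidefinite, with seminorm $\|\cdot\|_x$ by (6). By (1) it satisfies $(\eta\otimes\xi\,|\,\eta'\otimes\xi')=(\eta|\eta')(\xi|\xi')$.

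Let $\lambda:A\to A$, and let $\xi_1,\dots,\xi_n\in\operatorname{Hom}(\iota_A,\lambda)$ be orthonormal for this form. Put $\eta_i=(1_{\bar\lambda}\otimes\xi_i^*)R_\lambda$. The interchange law and (2) give
$$(\eta_i\otimes\xi_i)^*R_\lambda=\eta_i^*\eta_i,\qquad
\bar R_\lambda^*(\xi_i\otimes\eta_i)=\xi_i^*(\bar R_\lambda^*\otimes1_\lambda)(1_\lambda\otimes R_\lambda)\xi_i=\xi_i^*\xi_i.$$
The vectors $v=\sum_i\eta_i\otimes\xi_i$ and $w=\sum_i\xi_i\otimes\eta_i$ have the same length $\ell$, where $\ell^2=\sum_i(\eta_i|\eta_i)$. By Cauchy–Schwarz,
$$\ell^2=(v|R_\lambda)\le\ell\,\|R_\lambda\|_x,\qquad n=(\bar R_\lambda|w)\le\ell\,\|\bar R_\lambda\|_x.$$
Thus $n\le\|R_\lambda\|_x\|\bar R_\lambda\|_x$.

Take $\lambda=\bar\rho\sigma$. Since $T\mapsto\widehat T$ preserves the inner products at $x$, Gram–Schmidt gives
$$\dim\operatorname{Hom}(\rho,\sigma)_x\le\|R_\lambda\|_x\|\bar R_\lambda\|_x\le\|R_\lambda\|\|\bar R_\lambda\|.$$
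In particular the fibres are complete. For $\sigma=\rho$, the product solution is $R_\lambda=\bar R_\lambda=(1_{\bar\rho}\otimes\bar R\otimes1_\rho)R$, and (5) yields (4).

### Step 3. Continuity

Fix $T\in\operatorname{Hom}(\rho,\sigma)$ and let $n$ run through the powers of $2$. The functions
$$u_n(x)=|(T^*T)^n|_x^{1/(2n)}$$
are continuous, because $\langle\cdot,\cdot\rangle$ takes values in $C(\Omega_A)$. The C\*-identity in (5) gives $\|(T^*T)^n\|_x=\|T\|_x^{2n}$. So (7), applied to $(T^*T)^n$, gives
$$c^{-1/(2n)}\|T\|_x\le u_n(x)\le c^{1/(2n)}\|T\|_x.$$
Since $\|T\|_x\le\|T\|$, the functions $u_n$ converge **uniformly** to $x\mapsto\|T\|_x$. This function is therefore continuous. For $T=1_\rho$ it takes only the values $0$ and $1$, so $\Omega(\rho)$ is open and closed.

By (3), every $X\in\operatorname{End}(\rho)$ satisfies $\|X\|\le c\|\widehat X\|=c\sup_x|X|_x$. Taking $X=(T^*T)^n$ gives $\|T\|\le c^{1/(2n)}\sup u_n$. In the limit,
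$$\|T\|=\sup_x\|T\|_x.\tag{9}$$
Thus $T$ is determined by its section.

Only the third bundle axiom remains, and by (7) it is the same statement for both norms. Let $s$ be a locally approximable section and let $\varepsilon>0$. Choose a finite open cover $(U_i)$ and 2-arrows $T_i$ within $\varepsilon$ of $s$ on $U_i$. With a subordinate partition of unity $(f_i)$, put $T^\varepsilon=\sum_iT_i\otimes f_i$. By (8), $T^\varepsilon$ is within $\varepsilon$ of $s$ everywhere. By (9), $\|T^\varepsilon-T^{\varepsilon'}\|\le\varepsilon+\varepsilon'$. So $T^\varepsilon$ converges as $\varepsilon\to0$, and its limit has section $s$.

This proves (a) and (b).

### Step 4. Tensor products

Say that $T_x\in\operatorname{Hom}(\rho,\sigma)_x$ *lies over* $y\in\Omega_B$ if
$$(g\otimes T)_x=g(y)\,T_x\qquad\text{for all }g\in C(\Omega_B).$$
By (5), this depends only on $T_x$. A nonzero element lies over at most one point. The property passes to adjoints. It also passes to vertical composites with arbitrary elements, because $g\otimes(T'T)=T'(g\otimes T)=(g\otimes T')T$.

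Let $S\in\operatorname{Hom}(\rho',\sigma')$, where $\rho',\sigma':B\to C$. With the product solution for $\rho'\rho$,
$$\langle S\otimes T,S\otimes T\rangle=R_\rho^*\big(1_{\bar\rho}\otimes\langle S,S\rangle\otimes T^*T\big)R_\rho=\big\langle T,\langle S,S\rangle\otimes T\big\rangle.$$
If $T_x$ lies over $y$, evaluation at $x$ gives
$$|S\otimes T|_x=|S|_y\,|T|_x.\tag{10}$$
So in this case $S_y\otimes T_x:=(S\otimes T)_x$ is well defined and vanishes only if a factor does. If moreover $S_y$ lies over $z$, then so does $S_y\otimes T_x$, since $(h\otimes S\otimes T)_x=(h\otimes S)_y\otimes T_x$.

All operations on fibres are now computed on representatives. Hence every algebraic identity of $\mathcal C$ holds in the fibres whenever its tensor products are defined there.

### Step 5. Balanced 1-arrows

Let $\rho$ be balanced, and call $g$ and $f$ *partners* if $g\otimes1_\rho=1_\rho\otimes f$. Every $g$ and every $f$ has a partner. Applying $\bullet$ and then $*$ gives $1_{\bar\rho}\otimes g=f\otimes1_{\bar\rho}$, so $\bar\rho$ is balanced.

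Let $x\in\Omega(\rho)$. By (8), $(g\otimes1_\rho)_x=f(x)(1_\rho)_x$ is a scalar. So $g\mapsto(g\otimes1_\rho)_x$ is a character, that is, evaluation at a point $y=\theta_\rho(x)$. The map $\theta_\rho$ is continuous, because $g\circ\theta_\rho=f$ on $\Omega(\rho)$.

The element $(1_\rho)_x$ lies over $y$, and hence so does every element at $x$ with source or target $\rho$. By Step 4, this gives the first two listed items of (c) and the formula for $\theta_{\rho'\rho}$.

By (1) and (8), $R_x$ lies over $x$ and $\bar R_y$ lies over $y$. The first equation in (2) therefore descends to
$$\big(\bar R_y^*\otimes(1_\rho)_x\big)\big((1_\rho)_x\otimes R_x\big)=(1_\rho)_x\neq0.$$
Hence $\bar R_y\ne0$, which by (6) means $y\in\Omega(\bar\rho)$. For partners we have $f(\theta_{\bar\rho}(y))=g(y)=f(x)$, so $\theta_{\bar\rho}(y)=x$. By symmetry, $\theta_\rho$ and $\theta_{\bar\rho}$ are mutually inverse homeomorphisms.

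Since $(1_{\bar\rho})_y$ lies over $x$, the second equation in (2) also descends. For the same reason $(T^*\otimes1_{\bar\rho})_y$, and hence $(T^\bullet)_y$, depends only on $T_x$. The same holds in the opposite direction, and $T^{\bullet\bullet}=T$ gives the bijection. This proves (c).

In (d), the 2-category axioms are inherited by Step 4, the C\*-axioms hold by (b), and conjugates exist by (c). The units are simple because $\operatorname{End}(\iota_A)_x=\mathbb C$.

In (e), every $T_x$ lies over $x$ by (8). So all tensor products are defined at $x$, and all identities descend, including those defining conjugates and direct sums. ∎

**Remark.** Three further formulas of [Z, §2] follow at once.

- Replacing $R$ by $(1\otimes V)R$, with $V$ invertible, changes the Hilbert bundle by the unitary isomorphism $T\mapsto TV^{-1}$.
- Partners satisfy $g\,\bar R^*\bar R=\bar R^*(1_\rho\otimes f\otimes1_{\bar\rho})\bar R$. This is Zito's expression for the isomorphism $f\mapsto f\circ\theta_\rho^{-1}$.
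- For balanced $\rho$ and positive $X_x\in\operatorname{End}(\rho)_x$, apply (7) to a square root of $X_x$. This gives the fibrewise Pimsner–Popa inequality $X_x\le(\bar R^*\bar R)(\theta_\rho(x))\,\langle1_\rho,X\rangle(x)\,(1_\rho)_x$.

## 4. Removing the balancing assumption

This section is not needed for Theorem A. Zito assumes that every 1-arrow is a direct sum of balanced ones. Within a single fibre, the corresponding decomposition always exists.

Let $\operatorname{Hom}(\rho,\sigma)_{yx}$ be the space of elements of $\operatorname{Hom}(\rho,\sigma)_x$ lying over $y$.

**Theorem B.** *The following hold for arbitrary 1-arrows.*

**(i)** *$\operatorname{Hom}(\rho,\sigma)_x=\bigoplus_y\operatorname{Hom}(\rho,\sigma)_{yx}$, with finitely many nonzero summands. The components $T_{yx}$ of $T_x$ satisfy*
$$(S\otimes T)_{zx}=\sum_yS_{zy}\otimes T_{yx}.$$

**(ii)** *There is a 2-C\*-category with simple units, conjugates, sub-1-arrows and direct sums, defined as follows. Its objects are the points of the spaces $\Omega_A$. Its 1-arrows $x\to y$ are the pairs $(\rho,p)$ with $p\in\operatorname{End}(\rho)_{yx}$ a projection. The 2-arrows $(\rho,p)\to(\sigma,p')$ form the space $p'\operatorname{Hom}(\rho,\sigma)_x\,p$.*

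Restricting to balanced $\rho$ with $\theta_\rho(x)=y$ gives the projection completion of the category in Theorem A(d).

*Proof.* (i) The map $g\mapsto(g\otimes1_\rho)_x$ is a unital $*$-homomorphism into the centre of the finite-dimensional C\*-algebra $\operatorname{End}(\rho)_x$. So it has the form $g\mapsto\sum_yg(y)e^\rho_{yx}$, where the $e^\rho_{yx}$ are orthogonal central projections, almost all zero, with sum $1$.

Each $e^\rho_{yx}$ lies over $y$. Hence $t$ lies over $y$ exactly when $t=te^\rho_{yx}$. This gives the decomposition, with $T_{yx}=T_xe^\rho_{yx}$. By Step 4, $(S\otimes T)_x=\sum_{y,z}S_{zy}\otimes T_{yx}$, and the term indexed by $(y,z)$ lies over $z$.

(ii) Compose 1-arrows by $(\rho',p')(\rho,p)=(\rho'\rho,p'\otimes p)$. The axioms and direct sums are inherited as in Step 5. The units are simple, and projections split by construction. It remains to construct conjugates.

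First we show that $\bullet$ descends to components. For $T\in\operatorname{End}(\rho)$, the element
$$(T^\bullet)_{xy}=(1\otimes\bar R^*)_y\,\Big(\big((1\otimes T^*)R\big)_x\otimes e^{\bar\rho}_{xy}\Big)$$
depends only on $T_x$. Since $(g\otimes T)^\bullet=T^\bullet\otimes g^*$, it is unchanged when $T$ is replaced by $g\otimes T$ with $g(y)=1$. Choose $g$ to vanish at the finitely many other points $y'$ with $e^\rho_{y'x}\ne0$. Then $(g\otimes T)_x=T_{yx}$, so $(T^\bullet)_{xy}$ depends only on $T_{yx}$. By symmetry, $\bullet$ induces mutually inverse multiplicative maps between $\operatorname{End}(\rho)_{yx}$ and $\operatorname{End}(\bar\rho)_{xy}$.

Given $(\rho,p):x\to y$, let $\bar p$ be the range projection of the idempotent $p^\bullet$ in the finite-dimensional C\*-algebra $\operatorname{End}(\bar\rho)_{xy}$. Then $\bar p\,p^\bullet\bar p=\bar p$ and $p^\bullet\bar p\,p^\bullet=p^\bullet$. Applying $\bullet$ to the second identity gives $p\,\bar p^\bullet p=p$.

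Put $r=(\bar p\otimes p)R_x$ and $\bar r=(p\otimes\bar p)\bar R_y$. For self-adjoint lifts $P,\bar P$ of $p,\bar p$, the interchange law gives
$$\Big(\bar P\otimes\big(\bar R^*(P\otimes\bar P)\big)\Big)\Big(\big((\bar P\otimes P)R\big)\otimes\bar P\Big)=\bar P^2(P^2)^\bullet\bar P^2.$$
Passing to fibres, and using the symmetric identity, we obtain
$$(\bar p\otimes\bar r^*)(r\otimes\bar p)=\bar p\,p^\bullet\bar p=\bar p,\qquad(p\otimes r^*)(\bar r\otimes p)=p\,\bar p^\bullet p=p.$$
These are the adjoints of the conjugate equations for $(\rho,p)$ and $(\bar\rho,\bar p)$. ∎

**Example: the assumption can fail.** We use the familiar finite-index inclusion attached to a double covering (cf. [W]).

Take a small model of the C\*-category of Hermitian vector bundles on the circle $\mathbb T$. Let $\mathcal C$ consist of its $*$-endofunctors that have conjugates, with bounded natural transformations as 2-arrows. It is closed under composition, direct sums and sub-1-arrows [LR, §2]. Every bundle is a summand of a trivial one, so a natural transformation is determined by its value on the trivial line bundle. Hence $\operatorname{End}(\iota)=C(\mathbb T)$.

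Let $\pi(z)=z^2$, let $\rho=\pi^*$ be pull-back, and let $\bar\rho=\pi_*$ be push-forward. Define $R:V\to\pi_*\pi^*V$ by $v\mapsto(v,v)$. Define $\bar R:W\to\pi^*\pi_*W$ by the inclusions $W_z\subset W_z\oplus W_{-z}$. These satisfy (2), as one checks on each fibre.

Here $\operatorname{End}(\rho)=C(\mathbb T)$. The element $g\otimes1_\rho$ is the function $g(z)$, while $1_\rho\otimes f$ is the even function $f(z^2)$. So $\rho$ is not balanced. Since $C(\mathbb T)$ has no nontrivial projections, $\rho$ is not a direct sum of balanced 1-arrows either. Theorem B still applies: $\operatorname{End}(\rho)_x=\mathbb C^2$, and its two summands lie over the two square roots of $x$.

## References

- **[BDV]** J. Bichon, A. De Rijdt, S. Vaes, *Ergodic coactions with large multiplicity and monoidal equivalence of quantum groups*, Comm. Math. Phys. 262 (2006), 703–728.
- **[BG]** É. Blanchard, I. Gogić, *On unital C(X)-algebras and C(X)-valued conditional expectations of finite index*, Linear Multilinear Algebra 64 (2016), 2406–2418.
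- **[Bl]** É. Blanchard, *Déformations de C\*-algèbres de Hopf*, Bull. Soc. Math. France 124 (1996), 141–215.
- **[DD]** J. Dixmier, A. Douady, *Champs continus d'espaces hilbertiens et de C\*-algèbres*, Bull. Soc. Math. France 91 (1963), 227–284.
- **[ER]** C. Eckhardt, S. Raum, *C\*-superrigidity of 2-step nilpotent groups*, arXiv:1801.06974.
- **[LR]** R. Longo, J. E. Roberts, *A theory of dimension*, K-Theory 11 (1997), 103–159.
- **[PR]** C. Pinzari, J. E. Roberts, *A duality theorem for ergodic actions of compact quantum groups on C\*-algebras*, Comm. Math. Phys. 277 (2008), 385–421; arXiv:math/0607188.
- **[V]** E. Vasselli, *Bundles of C\*-categories*, J. Funct. Anal. 247 (2007), 351–377; arXiv:math/0510594.
- **[W]** Y. Watatani, *Index for C\*-subalgebras*, Mem. Amer. Math. Soc. 83 (1990), no. 424.
- **[Z]** P. A. Zito, *2-C\*-categories with non-simple units*, Adv. Math. 210 (2007), 122–164; arXiv:math/0509266. Statement numbers refer to the arXiv version.
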